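\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Turing equivalence has no compact action realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to Borel isomorphism, the Turing degrees are the orbits of a countable
group of homeomorphisms of Baire space. Frisch, Kechris, Shinko and
Vidny\'anszky asked whether a compact space can be used instead, as it can for
the arithmetical degrees. We show that it cannot, even if one allows
$\sigma$-compact spaces, asks only for Borel bireducibility, and keeps only a
cone of degrees.

The obstruction is a jump class. In any continuous realization, the point which
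represents a degree is high over that degree, on a cone. In a compact space,
the low basis theorem for a suitable class of measures yields points which
represent arbitrarily large degrees and are not high over them.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Turing equivalence is a Borel equivalence relation with countable classes. By
the theorem of Feldman and Moore \cite{FM77}, its classes are the orbits of a
Borel action of a countable group, and a change of topology makes the action
continuous. Some change is to be expected, since a Turing functional is a
partial map and a homeomorphism is total. One may then ask how well behaved the
new space can be.

Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV} say that a countable
Borel equivalence relation has a \emph{compact action realization} if it is
Borel isomorphic to the orbit relation of a continuous action of a countable
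group on a compact Polish space. They show that arithmetical equivalence has
such a realization, and ask whether Turing equivalence does
\cite[Problem 3.4.2]{FKSV}. We answer this question in the negative.

\subsection{The main results}
Recall that a \emph{Borel reduction} of an equivalence relation $E$ to
$\equiv_T$ is a Borel map $h$ such that $\xi\mathrel{E}\eta$ if and only if
$h(\xi)\equiv_T h(\eta)$.

\begin{thm}\label{th:main}
Let $E$ be the orbit relation of a continuous action of a countable group on a
$\sigma$-compact metrizable space. Then the range of every Borel reduction of
$E$ to $\equiv_T$ is disjoint from some cone.
\end{thm}

\begin{coro}\label{co:main}
Turing equivalence has no compact action realization. Indeed, neither
$\equiv_T$ nor its restriction to any cone is Borel bireducible with the orbit
relation of a continuous action of a countable group on a $\sigma$-compact
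metrizable space.
\end{coro}

Half of the proof makes no use of compactness, and gives a lower bound on the
complexity of every continuous realization. The general statement is Theorem
\ref{th:high}. For Baire space it reads as follows.

\begin{thm}\label{th:baire}
Let $f$ be a Borel isomorphism between $\equiv_T$ and the orbit relation of a
continuous action of a countable group on $\omega^\omega$. Then there is a set
$c$ such that $z''\leq_T (f(z)\oplus c)'$ for all $z$ in some cone.
\end{thm}

\subsection{The history of the problem}
Compact action realizations are constructed in \cite{FKSV} for all aperiodic
non-smooth hyperfinite relations, and for all compressible relations which are
\emph{universal}, meaning that every countable Borel equivalence relation Borel
reduces to them. The second result covers arithmetical equivalence, which is
universal by a theorem of Slaman and Steel \cite{MSS}. For Turing equivalence,
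\cite[Section 3.4]{FKSV} gives a realization on Baire space by an isomorphism
of Baire class 2, and shows that no such isomorphism satisfies $f(z)\leq_T z$
on a cone. Theorem \ref{th:baire} strengthens this last result. The same paper
asks whether every aperiodic non-smooth relation has a compact action
realization. By Corollary \ref{co:main}, Turing equivalence is a
counterexample.

Turing equivalence is compressible, so a negative solution to our problem has
to show, in particular, that $\equiv_T$ is not universal. Whether it is
universal was a question of Kechris, closely tied to Martin's conjecture (see
\cite{DK00}). It was settled very recently by Steifer \cite{Ste26}, who proved
the following.
\begin{equation}\label{eq:steifer}
\parbox{10.5cm}{The range of a countable-to-one Borel map
$2^\omega\to2^\omega$ which preserves Turing equivalence meets every cone.}
\end{equation}
Steifer codes a set into the difference of two random reals, and recovers it by
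a recursive majority vote over a finite family of shifts. Kjos-Hanssen used
this method to obtain a Lebesgue measure version of the first part of Martin's
conjecture. Liu \cite{Liu26} gives an account of that result, and shows that
$\equiv_T$ is not Borel bounded.

Non-universality does not in itself exclude a compact realization, as the
hyperfinite relations show. We do, however, need Steifer's method: Lemmas
\ref{le:core}, \ref{le:example} and \ref{le:decode} are an adaptation of his
argument. Our starting point is that its hypotheses can be expressed as a
$\Pi^0_1$ condition on a probability measure. This lets us apply it to measures
which we do not construct and about which we know nothing else.

\section{Technical background, notation and terminology}\label{se:back}
We use $a,b,c,u,x,y,z$ for elements of $2^\omega$, which we identify with
subsets of $\omega$. The fair coin measure is denoted by $\mu$, and `almost
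every' refers to $\mu$. The $e$th Turing functional is $\Phi_e$. A collection
of sets is \emph{cofinal} if it meets every cone $\{z : z\geq_T b\}$.

\subsection{Degrees and measure}
We shall use the following classical results.
\begin{enumerate}
\item[(F1)] If $a\leq_T b\oplus u$ for a set of $u$ of positive measure, then
$a\leq_T b$ \cite{Sac63}.
\item[(F2)] For each $b$ and almost every $u$, we have
$(b\oplus u)'\equiv_T b'\oplus u$ and $(b\oplus u)''\equiv_T b''\oplus u$
\cite{Sti72}.
\item[(F3)] Every non-empty $\Pi^0_1(b)$ subclass of $2^\omega$ has a member
$y$ with $(b\oplus y)'\equiv_T b'$ \cite{JS72}.
\item[(F4)] If $x$ uniformly computes a sequence of sets whose terms are
exactly the $b$-computable sets, then $b''\leq_T x'$. This is the theorem of
Jockusch \cite{Joc72}, relativized to $b$.
\item[(F5)] A cofinal Borel subset of $2^\omega$ which is closed under
$\equiv_T$ contains a cone \cite{Mar68,Mar75}.
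\end{enumerate}
For descriptive set theory we refer to \cite{Kec95}. We need the Lusin--Novikov
theorem \cite[18.10]{Kec95}, by which a Borel relation with countable sections
has Borel projection and is a countable union of graphs of partial Borel
functions. We also need the fact that the quantifier `for almost every'
preserves Borel sets \cite[17.25]{Kec95}.

\subsection{The Hilbert cube and its measures}\label{ss:cube}
Let $Q=[0,1]^\omega$, and let $\xi,\eta$ range over $Q$. We say that $x$
\emph{computes} $\xi$ if it computes the reals $\xi(j)$ uniformly in $j$. A
\emph{rational closed set} is a finite union of boxes
$\{\xi : p_j\leq\xi(j)\leq q_j\text{ for all }j<n\}$ with rational endpoints,
and a \emph{rational open set} is the complement of one. Inclusion between
Boolean combinations of these sets is decidable. If $Y$ is compact and
$O\supseteq Y$ is open, then $Y\subseteq V\subseteq C\subseteq O$ for some
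rational open $V$ and rational closed $C$.

Let $g_0,g_1,\dots$ effectively list the functions $Q\to[0,1]$ obtained by
truncating polynomials with rational coefficients. These are uniformly dense
in the continuous functions $Q\to[0,1]$.

A \emph{measure on $Q$} will mean a Borel probability measure. We code these as
follows. Let $\pi:2^\omega\to Q$ be the surjection which reads the $j$th column
of its argument as the binary expansion of the $j$th coordinate. Given $y$,
index the coordinates of $\pi(y)$ by the binary strings $\rho$, and call them
$p_\rho$. Generate a random sequence by letting the bit which follows $\rho$ be
$1$ with probability $p_\rho$, and let $\lambda_y$ be the distribution of its
image under $\pi$.

Since $\pi$ has a Borel right inverse, every measure on $Q$ is $\lambda_y$ for
some $y$. The reals $\int g_n\,d\lambda_y$ are uniformly computable from $y$.
For rational open $V$, rational closed $C$ and rational $q$, the statements
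$\lambda_y(V)>q$ and $\lambda_y(C)<q$ are uniformly $\Sigma^0_1(y)$. We can
also sample from $\lambda_y$, by splitting $u$ into infinitely many reals in
$[0,1]$ and comparing the $n$th of them with the appropriate $p_\rho$. Equality
occurs with probability zero, so for each $y$:
\begin{equation}\label{eq:sample}
\parbox{10.5cm}{There is a Borel map $u\mapsto\xi_u$ with distribution
$\lambda_y$, such that $y\oplus u$ computes $\xi_u$ for almost every $u$.}
\end{equation}

\subsection{Presentations of a cone}
Suppose that a countable group $\Gamma$ acts continuously on a separable
metrizable space, and let $\iota$ embed this space in $Q$. The map which sends
$p$ to $(\iota(\gamma^{-1}p))_{\gamma\in\Gamma}$ is an equivariant topological
embedding into $Q^\Gamma$. This is another copy of $Q$, on which $\Gamma$ acts
by permuting the coordinates. If the original space is Polish or
$\sigma$-compact then its image is Borel. We may therefore work in the
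following setting.

\begin{defi}[Presentations]\label{de:pres}
A presentation of a cone is a tuple $(\Gamma,X,h,f,c)$ such that:
\begin{enumerate}
\item[(i)] $\Gamma$ is a group of permutations of $\omega$, given by a
uniformly $c$-computable list and acting on $Q$ by permuting the coordinates;
\item[(ii)] $X\subseteq Q$ is Borel and $\Gamma$-invariant;
\item[(iii)] $h:X\to2^\omega$ is a Borel injection, and $h(\xi)\equiv_T h(\eta)$
if and only if $\xi$ and $\eta$ lie in the same orbit;
\item[(iv)] $f:\{z : z\geq_T c\}\to X$ is a Borel injection with
$h(f(z))\equiv_T z$.
\end{enumerate}
\end{defi}

\noindent Note that if $z_0\equiv_T z_1\geq_T c$ then $f(z_0)$ and $f(z_1)$ lie
in the same orbit. From now until the end of Section \ref{ss:low} we fix a
presentation of a cone.

\section{Methodology}\label{se:method}
We shall define what it means for a measure on $Q$ to \emph{carry} a set $a$.
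The definition refers to a finite piece of data, called a frame, and mentions
neither $h$ nor $f$. It has three properties.
\begin{itemize}
\item[(a)] If $b\geq_T c$, then the distribution of $f(b\oplus r)$ for random
$r$ carries every $b$-computable set.
\item[(b)] If a measure carries $a$ and is nearly concentrated on $X$, then
$h(\xi)$ computes $a$ for most $\xi$.
\item[(c)] For a fixed frame, carrying is a $\Pi^0_1(c)$ relation between
measures and sets.
\end{itemize}
In Section \ref{se:high} we use these to list the $b$-computable sets from the
point $f(b\oplus r)$. In Section \ref{se:compact} we use them to replace the
distribution in (a) by a measure which is low over $b$. Throughout the paper we
fix the constants
\[
\delta=2^{-12}\qquad\text{and}\qquad d=2^{44}.
\]

\subsection{Shifts on the free group}
Let $\F$ be the free group on $s_1,\dots,s_d$, and let $|w|$ be the reduced
length of $w\in\F$. Let $\Omega=2^{\F}$, which we identify with $2^\omega$ by
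an effective enumeration of $\F$. For $r\in\Omega$, $1\leq i\leq d$ and
$a\in2^\omega$, define
\[
(S_ir)(w)=r(s_iw),\qquad (R_ar)(w)=r(w)+a(|w|).
\]
Bits are always added modulo 2. These maps are measure preserving bijections.
Each $S_i$ is computable with computable inverse, and $R_a$ is an
$a$-computable involution.

The variables $\sigma,\tau$ range over finite strings from $\{1,\dots,d\}$. For
$\sigma=i_1\cdots i_n$ we write $S_\sigma=S_{i_n}\circ\dots\circ S_{i_1}$, and
similarly for other families of maps indexed by $i$. Since
$(S_\sigma r)(1_\F)=r(s_{i_1}\cdots s_{i_n})$, we have:
\begin{equation}\label{eq:diff}
(S_\sigma r)(1_\F)+(S_\sigma R_ar)(1_\F)=a(|\sigma|).
\end{equation}

For $g\in L^2(\Omega)$ let $Pg=\frac1d\sum_i g\circ S_i$. The following
estimate is well known (see \cite{AO76} for the exact norm), and we include the
usual proof.

\begin{lem}[Averaging]\label{le:avg}
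For all $g\in L^2(\Omega)$ we have
$\|Pg-\int g\,d\mu\|_2^2\leq\frac4d\|g\|_2^2$.
\end{lem}
\begin{proof}
It suffices to show that $P$ has norm at most $2/\sqrt d$ on the functions of
mean zero. These have the orthonormal basis
$\chi_I(r)=\prod_{w\in I}(-1)^{r(w)}$, where $I\subseteq\F$ is finite and
non-empty, and $\chi_I\circ S_i=\chi_{s_iI}$. As $\F$ is torsion-free, it acts
freely on these sets $I$. The space is therefore an orthogonal sum of copies of
$\ell^2(\F)$, on each of which composition with $S_i$ is the left translation
$W_i$ by $s_i$.

Let $\Pi_i^+$ and $\Pi_i^-$ be the projections onto the reduced words beginning
with $s_i$ and $s_i^{-1}$ respectively. Then $W_i=\Pi_i^+W_i+W_i\Pi_i^-$. The
contractions $\Pi_i^+W_i$ have pairwise orthogonal ranges, and so do the
adjoints of the $W_i\Pi_i^-$. Hence $\|\sum_iW_i\|\leq2\sqrt d$.
\end{proof}

For Borel $B\subseteq\Omega$, let $M(B)$ be the set of $r$ such that
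$S_ir\in B$ for at least $d/8$ values of $i$. By Markov's inequality and Lemma
\ref{le:avg},
$\mu(M(B))\leq64\|P1_B\|_2^2\leq64(\mu(B)^2+4\mu(B)/d)$. In particular:
\begin{equation}\label{eq:shrink}
\mu(B)\leq4\delta\ \Longrightarrow\ \mu(M(B))\leq\mu(B)/4.
\end{equation}

\begin{lem}[Cores]\label{le:core}
Let $L\subseteq\Omega$ be Borel with
$\mu(\Omega\setminus L)\leq\epsilon\leq\delta$. Then there is a Borel
$G\subseteq L$ with $\mu(\Omega\setminus G)\leq2\epsilon$, such that for each
$r\in G$ there are fewer than $d/8$ values of $i$ with $S_ir\notin G$.
\end{lem}
\begin{proof}
Let $B_0=\Omega\setminus L$ and $B_{n+1}=B_0\cup M(B_n)$. These sets increase,
and $\mu(B_n)\leq2\epsilon$ by induction, using (\ref{eq:shrink}). Let $B$ be
their union. Membership of $M(B)$ is witnessed by finitely many points of $B$,
so $M(B)\subseteq B$. Take $G=\Omega\setminus B$.
\end{proof}

\noindent We call such a set $G$ a \emph{core} of $L$.

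\subsection{Frames and carrying}
A frame is a finite attempt to imitate the maps $R_a$ and $S_i$, and the bit
$r(1_\F)$, inside $Q$.

\begin{defi}[Frames]
A frame consists of finitely many pairwise disjoint rational closed sets
$C_0,\dots,C_k$, together with a bit $v_j$ and indices for elements
$\gamma_{j,0},\dots,\gamma_{j,d}$ of $\Gamma$, for each $j\leq k$.
\end{defi}

The frames can be effectively listed. Given a frame, let $K=\bigcup_jC_j$. For
$\xi\in C_j$ and $0\leq i\leq d$ define $\varphi(\xi)=v_j$ and
$T_i\xi=\gamma_{j,i}\xi$. These maps are undefined outside $K$. For Borel
$B\subseteq Q$ let
\begin{align*}
N(B)&=(Q\setminus K)\cup\{\xi\in K : T_i\xi\in B\text{ for at least $d/8$
values of }i\in\{1,\dots,d\}\},\\
N_0(B)&=(Q\setminus K)\cup\{\xi\in K : T_0\xi\in B\}.
\end{align*}

A \emph{$t$-bushy tree of height $n$} is a non-empty set of strings of length
at most $n$, closed under initial segments, in which every string of length
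less than $n$ has more than $td$ immediate successors. We need only the most
basic fact about such trees (compare \cite{KM17}), which follows by induction
on $n$:
\begin{equation}\label{eq:bushy}
\text{Two $\tfrac12$-bushy trees of height $n$ share a string of length $n$.}
\end{equation}

Let $D^n_a$ be the set of $\xi\in K$ for which there is a $\frac34$-bushy tree
$U$ of height $n$ such that, for all $\sigma\in U$, the points $T_\sigma\xi$
and $T_\sigma T_0\xi$ are defined, belong to $K$, and satisfy
\[
\varphi(T_\sigma\xi)+\varphi(T_\sigma T_0\xi)=a(|\sigma|).
\]
Let $D_a=\bigcap_nD^n_a$, which is a decreasing intersection. For a fixed
frame, the sets $D_a$ for distinct $a$ are disjoint, by (\ref{eq:bushy}).

\begin{defi}[Carrying]\label{de:carry}
A measure $m$ on $Q$ carries $a$ via a given frame if:
\begin{enumerate}
\item[(C1)] $m(N(B))\leq2\delta$ for every Borel $B$ with $m(B)<4\delta$;
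\item[(C2)] $m(N_0(B))\leq5\delta$ for every Borel $B$ with $m(B)<4\delta$;
\item[(C3)] $m(D_a)\geq3/4$.
\end{enumerate}
\end{defi}

\subsection{Example: the random extensions of a degree}
For $b\geq_T c$ define $f_b:\Omega\to X$ by $f_b(r)=f(b\oplus r)$, and let
$m_b$ be the distribution of $f_b$. We say that a frame is
\emph{$(b,a)$-correct at $r$} if $f_b(r)\in K$ and
\[
\varphi(f_b(r))=r(1_\F),\qquad T_0f_b(r)=f_b(R_ar),\qquad
T_if_b(r)=f_b(S_ir)\quad(1\leq i\leq d).
\]

\begin{lem}[Obtaining frames]\label{le:frames}
Let $b\geq_T c$, $a\leq_T b$ and $\epsilon>0$. Then some frame is
$(b,a)$-correct at all points of a Borel set $L$ with
$\mu(\Omega\setminus L)\leq\epsilon$.
\end{lem}
\begin{proof}
The sets $b\oplus r$, $b\oplus R_ar$ and $b\oplus S_ir$ have the same degree,
so their images under $f$ lie in one orbit. Label $r$ with the bit $r(1_\F)$
and with the least indices of elements of $\Gamma$ which send $f_b(r)$ to
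$f_b(R_ar),f_b(S_1r),\dots,f_b(S_dr)$. This labelling is Borel and takes
countably many values.

By Lusin's theorem there are disjoint compact sets $L_0,\dots,L_k$, whose union
$L$ has measure at least $1-\epsilon$, on each of which the label is constant
and $f_b$ is continuous. Since $f_b$ is injective, the compact sets $f_b(L_j)$
are pairwise disjoint. Enclose them in pairwise disjoint rational closed sets
$C_j$, and give $C_j$ the label of $L_j$.
\end{proof}

\begin{lem}[Carrying the lower cone]\label{le:example}
If $b\geq_T c$ and $a\leq_T b$, then $m_b$ carries $a$ via some frame.
\end{lem}
\begin{proof}
Take a frame and a set $L$ from Lemma \ref{le:frames}, with $\epsilon=\delta$.
Suppose that $m_b(B)<4\delta$, and let $A=f_b^{-1}(B)$. Then
\[
f_b^{-1}(N(B))\subseteq(\Omega\setminus L)\cup M(A),\qquad
f_b^{-1}(N_0(B))\subseteq(\Omega\setminus L)\cup R_a^{-1}(A).
\]
This gives (C1), by (\ref{eq:shrink}), and it gives (C2).

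For (C3), let $G$ be a core of $L$. The set of $r$ such that both $r$ and
$R_ar$ are in $G$ has measure at least $1-4\delta$. Given such an $r$ and any
$n$, consider the strings $\sigma$ of length at most $n$ such that $S_\tau r$
and $S_\tau R_ar$ are in $G$ for all initial segments $\tau$ of $\sigma$. They
form a $\frac34$-bushy tree. For $\sigma$ in this tree, induction on $|\sigma|$
gives $T_\sigma f_b(r)=f_b(S_\sigma r)$ and
$T_\sigma T_0f_b(r)=f_b(S_\sigma R_ar)$, and the frame is correct at both
$S_\sigma r$ and $S_\sigma R_ar$. So $f_b(r)\in D^n_a$ by (\ref{eq:diff}).
\end{proof}

\subsection{Decoding from an arbitrary measure}
We turn to property (b). The measure in the next lemma need not be invariant
under any element of $\Gamma$, and may be singular to all of the $m_b$.

\begin{lem}[Decoding]\label{le:decode}
Suppose that $m$ carries $a$ via some frame, and that $m(X)>1-\delta$. Then
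$m(\{\xi\in X : a\leq_T h(\xi)\})>1/2$.
\end{lem}
\begin{proof}
We construct functionals which follow the frame outside a small set, and then
verify that their errors can be outvoted.

\medskip\noindent\textbf{Construction.}
Label each $\xi\in X\cap K$ with the tuple $(\varphi(\xi),e_1,\dots,e_d)$,
where $e_i$ is least such that $\Phi_{e_i}(h(\xi))=h(T_i\xi)$. Since $h$ is a
Borel injection, the label is a Borel function of $h(\xi)$, with countably many
values. With respect to any finite Borel measure on $2^\omega$, such a function
agrees, outside a set of arbitrarily small measure, with one which depends on
only finitely many bits.

Apply this to the image under $h$ of the restriction of $m$ to $X\cap K$. We
obtain a Borel set $B_0\supseteq Q\setminus X$ with $m(B_0)<\delta$, Turing
functionals $\Psi_1,\dots,\Psi_d$, and a computable map
$\psi:2^\omega\to\{0,1\}$, such that for all $\xi\in K\setminus B_0$:
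\begin{equation}\label{eq:follow}
\psi(h(\xi))=\varphi(\xi)\qquad\text{and}\qquad
\Psi_i(h(\xi))=h(T_i\xi)\quad(1\leq i\leq d).
\end{equation}
Let $B_{n+1}=B_0\cup N(B_n)$. These sets increase, and $m(B_n)<3\delta$ by
induction, using (C1). Their union $B$ satisfies $m(B)\leq3\delta$ and
$N(B)\subseteq B$. Let
\[
A=D_a\setminus(B\cup N_0(B)).
\]
Then $A\subseteq X$, and $m(A)\geq3/4-8\delta>1/2$ by (C2) and (C3).

\medskip\noindent\textbf{Verification.}
Fix $\xi\in A$ and let $\eta=T_0\xi$. Neither point is in $B$, and
$h(\eta)\equiv_T h(\xi)$. To compute $a(n)$ from $h(\xi)\oplus h(\eta)$, search
for a bit $v$ and a $\frac12$-bushy tree of height $n$ such that, for every
$\sigma$ of length $n$ in the tree,
\begin{equation}\label{eq:vote}
\psi(\Psi_\sigma(h(\xi)))+\psi(\Psi_\sigma(h(\eta)))
\ \text{ converges with value }v.
\end{equation}
Output the first $v$ found. By (\ref{eq:bushy}), at most one bit can have such
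a tree. So it suffices to find a tree for $v=a(n)$.

Let $U$ witness that $\xi\in D_a^n$. Let $U'$ consist of those $\sigma\in U$
such that $T_\tau\xi$ and $T_\tau\eta$ are outside $B$ for all initial segments
$\tau$ of $\sigma$. If $\sigma\in U'$ then $T_\sigma\xi$ and $T_\sigma\eta$ are
outside $N(B)$, so fewer than $d/4$ of the immediate successors of $\sigma$ in
$U$ are missing from $U'$. Thus $U'$ is $\frac12$-bushy. For $\sigma\in U'$,
repeated use of (\ref{eq:follow}) gives $\Psi_\sigma(h(\xi))=h(T_\sigma\xi)$
and $\Psi_\sigma(h(\eta))=h(T_\sigma\eta)$. If $|\sigma|=n$, the sum in
(\ref{eq:vote}) is therefore
$\varphi(T_\sigma\xi)+\varphi(T_\sigma\eta)=a(n)$.
\end{proof}

\subsection{The complexity of carrying}
Conditions (C1) and (C2) quantify over all Borel sets. Because $N(B)$ and
$N_0(B)$ include the complement of $K$, however, they are open whenever $B$ is
open, and this makes any failure visible at a finite stage.

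\begin{lem}[Carrying is effectively closed]\label{le:closed}
The set of pairs $(y,a)$ such that $\lambda_y$ carries $a$ via a frame $F$ is a
$\Pi^0_1(c)$ class, uniformly in $F$.
\end{lem}
\begin{proof}
The rational closed sets are closed under finite unions, finite intersections
and preimages by elements of $\Gamma$, effectively in $c$. Since there are
finitely many trees of height $n$, each $D^n_a$ is a rational closed set, which
can be found from $c$, $F$ and $a(0),\dots,a(n)$. Condition (C3) says that
$\lambda_y(D_a^n)\geq3/4$ for all $n$, and so is $\Pi^0_1(c)$.

If $V$ is rational open, then the complement of $N(V)$ is the union of the sets
\[
C_j\cap\bigcap_{i\in I}\gamma_{j,i}^{-1}(Q\setminus V),
\qquad j\leq k,\quad I\subseteq\{1,\dots,d\},\quad |I|>7d/8.
\]
So $N(V)$ is rational open, effectively in $c$. We claim that (C1) fails for a
measure $m$ if and only if there are a rational open $V$ and a rational closed
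$C\supseteq V$ such that
\begin{equation}\label{eq:fail}
m(C)<4\delta\qquad\text{and}\qquad m(N(V))>2\delta.
\end{equation}
For $m=\lambda_y$ this is a $\Sigma^0_1(c)$ condition on $y$, as required.

Clearly (\ref{eq:fail}) contradicts (C1). Conversely, suppose that
$m(B)<4\delta$ and $m(N(B))>2\delta$. Applying inner regularity to the finite
measure $A\mapsto\sum_{i=0}^dm(T_i^{-1}(A))$, choose a compact $Y\subseteq B$
with
\[
\sum_{i=0}^d m(T_i^{-1}(B\setminus Y))<m(N(B))-2\delta.
\]
Every point of $N(B)\setminus N(Y)$ is in some $T_i^{-1}(B\setminus Y)$, so
$m(N(Y))>2\delta$. Now take an open $O\supseteq Y$ with $m(O)<4\delta$, and
choose $Y\subseteq V\subseteq C\subseteq O$ as in Section \ref{ss:cube}. This
proves the claim. The same argument, with $N_0$ and $5\delta$ in place of $N$
and $2\delta$, deals with (C2).
\end{proof}

\section{Being high}\label{se:high}
The sets carried by $m_b$ are exactly the $b$-computable sets, by Lemmas
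\ref{le:example} and \ref{le:decode} and (F1). An oracle for $m_b$ can
therefore list the $b$-computable sets by running through all frames, and (F4)
makes it high over $b$. We want the same conclusion for a single point
$f_b(r)$. We show that the point determines $m_b$ up to a fixed error, and that
a fixed error does no harm.

\subsection{Describing a measure}
A \emph{description} of a measure $m$ on $Q$ is a sequence of rationals
$(q_n)$ such that $|q_n-\int g_n\,dm|\leq\delta/4$ for all $n$. Given measures
$m$ and $m'$, the indicator of any Borel set is a limit in $L^1(m+m')$ of
functions $g_n$. Hence:
\begin{equation}\label{eq:tv}
\parbox{10.5cm}{If $m$ and $m'$ have a common description, then
$|m(B)-m'(B)|\leq\delta/2$ for every Borel set $B$.}
\end{equation}

\begin{lem}[Descriptions from points]\label{le:describe}
Let $b\geq_T c$. For almost every $r$, every $x\geq_T c$ which computes
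$f_b(r)$ computes a description of $m_b$.
\end{lem}
\begin{proof}
Let $0<\epsilon\leq\delta$. Take a frame and a set $L$ from Lemma
\ref{le:frames}, with $a=\emptyset$, and let $G$ be a core of $L$. Since
$\mu(G)\geq1-2\epsilon$ and $\epsilon$ is arbitrary, it suffices to prove the
statement for almost every $r\in G$.

\medskip\noindent\textbf{Construction.}
Given $x$, we compute points $\xi_\sigma$ uniformly in $\sigma$, beginning with
$f_b(r)$ at the empty string. Given $\xi_\sigma$, search for a $j$ such that
$\xi_\sigma\notin\bigcup_{l\neq j}C_l$, and let
$\xi_{\sigma i}=\gamma_{j,i}\xi_\sigma$ for $1\leq i\leq d$. The search
terminates, because the $C_l$ are disjoint rational closed sets. If
$\xi_\sigma\in K$ then $\xi_{\sigma i}=T_i\xi_\sigma$.

To define $q_n$, assign to each $\sigma$ of length $n$ a rational which is
within $\delta/8$ of $\frac1d\sum_ig_n(\xi_{\sigma i})$. Working downwards,
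assign to each shorter string the $(d/2)$th smallest of the values of its $d$
immediate successors. Let $q_n$ be the value of the empty string.

\medskip\noindent\textbf{Verification.}
Let $t_n=\int g_n\,dm_b$, and let
\[
A^n_0=\{r : |P(g_n\circ f_b)(r)-t_n|>\delta/8\},\qquad A^n_{l+1}=M(A^n_l).
\]
By Lemma \ref{le:avg} and Chebyshev's inequality,
$\mu(A^n_0)\leq256/(d\delta^2)=\delta$. So $\mu(A^n_n)\leq4^{-n}\delta$ by
(\ref{eq:shrink}), and almost every $r$ belongs to $A^n_n$ for only finitely
many $n$.

Suppose that $r\in G\setminus A^n_n$. Let $U$ consist of the $\sigma$ of length
at most $n$ such that $S_\tau r\in G\setminus A^n_{n-|\tau|}$ for all initial
segments $\tau$ of $\sigma$. By the definitions of a core and of $M$, the tree
$U$ is $\frac34$-bushy. For $\sigma\in U$ the frame is correct at $S_\sigma r$,
so by induction $\xi_{\sigma i}=f_b(S_{\sigma i}r)$ for all $i$. If
$\sigma\in U$ has length $n$, it follows that
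$\frac1d\sum_ig_n(\xi_{\sigma i})=P(g_n\circ f_b)(S_\sigma r)$. As
$S_\sigma r\notin A^n_0$, the value of $\sigma$ is within $\delta/4$ of $t_n$.

If more than half of $d$ numbers lie in an interval, then so does the $(d/2)$th
smallest. Downward induction on $U$ now gives $|q_n-t_n|\leq\delta/4$. So for
almost every $r\in G$, changing finitely many of the $q_n$ gives a description
of $m_b$.
\end{proof}

\begin{lem}[Listing the lower cone]\label{le:list}
Let $b\geq_T c$. If $x\geq_T c$ computes a description of $m_b$, then
$b''\leq_T x'$.
\end{lem}
\begin{proof}
Let $(q_n)$ be the description. For each frame $F$, let $\mathcal P_F$ be the
class of all $a$ for which there is a $y$ such that $(q_n)$ describes
$\lambda_y$ and $\lambda_y$ carries $a$ via $F$. By Lemma \ref{le:closed} and
the compactness of $2^\omega$, this is a $\Pi^0_1(x)$ class, uniformly in $F$.
By Lemma \ref{le:example}, every $b$-computable set belongs to some
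$\mathcal P_F$.

Suppose that $a\in\mathcal P_F$, with witness $y$. By (C3) and (\ref{eq:tv}) we
have $m_b(D_a)>1/2$. The sets $D_a$ are disjoint, so $\mathcal P_F$ has no
other member. By (\ref{eq:tv}) we also have $\lambda_y(X)\geq1-\delta/2$, so
Lemma \ref{le:decode} applies to $\lambda_y$. Using (\ref{eq:tv}) once more,
\[
m_b(\{\xi\in X : a\leq_T h(\xi)\})>\tfrac12-\tfrac\delta2>0.
\]
Since $h(f_b(r))\equiv_T b\oplus r$, it follows from (F1) that $a\leq_T b$.

Write $\mathcal P_F$ as the class of paths through a binary tree which is
$x$-computable uniformly in $F$. To define $a_F(n)$, search for the first level
of this tree beyond $n$ which is either empty, or consists of strings which
agree on bit $n$. Output $0$ in the first case and the common bit in the
second. The search terminates, because $\mathcal P_F$ has at most one member.
If $\mathcal P_F=\{a\}$ then $a_F=a$. If $\mathcal P_F$ is empty then the tree
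is finite, and so is $a_F$. Thus the $a_F$ are uniformly $x$-computable and are
exactly the $b$-computable sets. The result follows from (F4).
\end{proof}

\subsection{Passing to a cone}
For $\xi\in Q$ define
\[
\mathcal J(\xi)=\{a : a\leq_T x'\text{ for every $x\geq_T c$ which computes }
\xi\}.
\]
This is closed downwards and under joins. By Definition \ref{de:pres}(i), it
depends only on the orbit of $\xi$. In order to use (F5) we must remove the
quantifier over $x$. We do so with the familiar observation that a point of $Q$
acquires a Turing degree when it is joined with a random real (see
\cite{AIMS}).

\begin{lem}\label{le:borel}
The relation $a\in\mathcal J(\xi)$ is Borel.
\end{lem}
\begin{proof}
For $u\in2^\omega$, let $\bar u\in[0,1]$ be the real with binary expansion $u$,
and let
\[
\xi^u=c\oplus u\oplus\{\langle j,q\rangle : q\text{ is rational and }
q<\xi(j)+\bar u\}.
\]
It suffices to show that $a\in\mathcal J(\xi)$ if and only if
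$a\leq_T(\xi^u)'$ for almost every $u$. One direction holds because $\xi^u$
computes $\xi$ and $c$. For the other, let $x\geq_T c$ compute $\xi$. For all
but countably many $u$, none of the reals $\xi(j)+\bar u$ is rational, and then
$\xi^u\leq_T x\oplus u$. By (F2) we get $a\leq_T x'\oplus u$ for almost every
$u$, and so $a\leq_T x'$ by (F1).
\end{proof}

\begin{thm}\label{th:high}
In any presentation of a cone, $z''\in\mathcal J(f(z))$ for all $z$ in some
cone.
\end{thm}
\begin{proof}
The class $Z=\{z\geq_T c : z''\in\mathcal J(f(z))\}$ is Borel, by Lemma
\ref{le:borel}, and is closed under $\equiv_T$. By (F5) it suffices to show
that $Z$ is cofinal.

Fix $b\geq_T c$, and consider $z=b\oplus r_0\oplus r_1$. Apply Lemmas
\ref{le:describe} and \ref{le:list} with $b\oplus r_0$ in place of $b$. They
show that for every $r_0$ and almost every $r_1$ we have
$(b\oplus r_0)''\in\mathcal J(f(z))$. By Lemma \ref{le:borel} and Fubini's
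theorem, this holds for almost every pair $(r_0,r_1)$. Symmetrically,
$(b\oplus r_1)''\in\mathcal J(f(z))$ for almost every pair. Finally, (F2) shows
that for almost every pair
\[
z''\equiv_T b''\oplus r_0\oplus r_1\leq_T(b\oplus r_0)''\oplus(b\oplus r_1)''.
\]
Any pair with all three properties gives a member of $Z$ above $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:baire}]
Embed $\omega^\omega$ equivariantly in $Q$ as in Section \ref{se:back},
starting from a computable embedding $\iota$. Let $c$ code the resulting
permutations of the coordinates, and also the given homeomorphisms of
$\omega^\omega$. The isomorphism $f$ and its inverse then give a presentation
of a cone. The real $f(z)\oplus c$ computes the image of $f(z)$ in $Q$, so
Theorem \ref{th:high} applies.
\end{proof}

\section{Failing to be high}\label{se:compact}
Theorem \ref{th:high} was obtained by examining points which are typical for
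the measures $m_b$. Its conclusion, however, applies to every $\xi\in X$ for
which $h(\xi)$ lies in a certain cone, however that point was produced. When
$X$ is $\sigma$-compact there is another way to produce such points.

\subsection{Low measures}\label{ss:low}
The following lemma contains our only use of the topology of $X$.

\begin{lem}[Points which are not high]\label{le:low}
Suppose that $X$ is $\sigma$-compact. Then for every $b$ in some cone there is
a $\xi\in X$ such that $b\leq_T h(\xi)$ and $b''\notin\mathcal J(\xi)$.
\end{lem}
\begin{proof}
Write $X$ as an increasing union of compact sets $Y_l$. Each $Y_l$ is the
intersection of a decreasing sequence of rational closed sets. Let $b$ compute
$c$ and all of these sequences.

By Lemma \ref{le:example}, $m_b$ carries $b$ via some frame $F$. Choose $l$
such that $m_b(Y_l)\geq1-\delta/2$. By Lemma \ref{le:closed},
\[
\{y : \lambda_y\text{ carries $b$ via $F$, and }
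\lambda_y(Y_l)\geq1-\delta/2\}
\]
is a $\Pi^0_1(b)$ class. It is non-empty, since it contains the codes for
$m_b$. By (F3) it has a member $y$ with $(b\oplus y)'\equiv_T b'$.

Let $u\mapsto\xi_u$ be as in (\ref{eq:sample}). Since $\lambda_y(X)>1-\delta$,
Lemma \ref{le:decode} shows that, for a set of $u$ of positive measure,
$\xi_u\in X$ and $b\leq_T h(\xi_u)$. On the other hand, for almost every $u$
the set $x=b\oplus y\oplus u$ computes $\xi_u$, and $x'\equiv_T b'\oplus u$ by
(F2). By (F1), $b''\not\leq_T b'\oplus u$ for almost every $u$. So
$b''\notin\mathcal J(\xi_u)$ for almost every $u$, and some $\xi_u$ has all of
the required properties.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Gamma_0$ act continuously on the $\sigma$-compact metrizable space $X_0$.
Towards a contradiction, suppose that $h_0$ is a Borel reduction of the orbit
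relation to $\equiv_T$ whose range is cofinal.

We first build a presentation of a cone. The Borel relation
$\{(z,p) : h_0(p)\equiv_T z\}$ has countable sections, so its projection is
Borel. By (F5) the projection contains a cone, and on this cone there is a
Borel map $f_0$ with $h_0(f_0(z))\equiv_T z$. Since $f_0$ is countable-to-one,
the Lusin--Novikov theorem gives a Borel map $z\mapsto n(z)\in\mathbb Z$ such
that $f(z)=(f_0(z),n(z))$ is injective.

Let $\Gamma=\Gamma_0\times\mathbb Z$ act on the $\sigma$-compact space
$X=X_0\times\mathbb Z$, with $\mathbb Z$ acting by translation. The map
$(p,n)\mapsto h_0(p)$ is a countable-to-one Borel reduction of the new orbit
relation. Partition $X$ into Borel sets $X^{(j)}$ on which it is injective, and
let $h(p,n)$ be $0^j1$ followed by $h_0(p)$, for $(p,n)\in X^{(j)}$. Finally,
embed $X$ equivariantly in $Q$, and let $c$ be a member of the cone which
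computes a list of the resulting permutations. This gives a presentation of a
cone in which $X$ is $\sigma$-compact.

Now take $b\geq_T c$ in the cones of both Theorem \ref{th:high} and Lemma
\ref{le:low}. Let $\xi$ be given by that lemma, and let $z=h(\xi)$. Then
$z\geq_T b$, so $z''\in\mathcal J(f(z))$ by Theorem \ref{th:high}, and hence
$b''\in\mathcal J(f(z))$. But $h(f(z))\equiv_T h(\xi)$, so $f(z)$ and $\xi$ lie
in the same orbit. Thus $b''\in\mathcal J(\xi)$, contrary to the choice of
$\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
An isomorphism onto $\equiv_T$ has cofinal range, so the first statement is
immediate from Theorem \ref{th:main}. For the second, let $E$ be an orbit
relation of the stated kind. Suppose that $g$ is a Borel reduction of
$\equiv_T$ on the cone above $b$ to $E$, and that $h$ is a Borel reduction of
$E$ to $\equiv_T$. The Borel map $z\mapsto h(g(b\oplus z))$ is countable-to-one
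and preserves Turing equivalence. By (\ref{eq:steifer}) its range is cofinal.
So the range of $h$ is cofinal, which contradicts Theorem \ref{th:main}.
\end{proof}

We also obtain information about the realizations which do exist.

\begin{coro}
In any realization of $\equiv_T$ by a continuous action of a countable group on
a Polish space, the degrees represented in a given compact set omit a cone.
\end{coro}
\begin{proof}
The union of the translates of the compact set is invariant and
$\sigma$-compact. Apply Theorem \ref{th:main} to it.
\end{proof}

\section{Remarks and questions}
The hypotheses of Theorem \ref{th:main} are all needed. We cannot replace
`$\sigma$-compact' by `Polish', or Turing equivalence by arithmetical
equivalence, in view of the realizations in \cite[Section 3.4]{FKSV}. Nor can
we replace `reduction' by `injective homomorphism': the identity map on
$\Omega$ sends each orbit of the shift action of $\F$ into a single degree, and
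its range is all of $2^\omega$.

Theorem \ref{th:baire} is consistent with $f(z)\oplus c\equiv_T z'$ on a cone.
It therefore leaves open the question from \cite{FKSV} of whether there is a
realization on Baire space by an isomorphism of Baire class 1. It also suggests
the following.

\begin{question}
In Theorem \ref{th:baire}, can $c$ be chosen so that $z'\leq_T f(z)\oplus c$ on
a cone?
\end{question}

Although our argument uses measure throughout, its conclusion concerns cones.
Lemma \ref{le:low} needs a set $b$ which computes a code for the action, and a
random set will not usually do so.

\begin{question}
Is there a Borel set of measure $1$, closed under $\equiv_T$, on which Turing
equivalence has a compact action realization?
\end{question}

\end{document}
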